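\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{ax}{Axiom}
\newtheorem{defn}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{The Testable Content of Probabilistic Sophistication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An analyst sees finitely many portfolios that an investor bought at given prices. He wants to know whether she is probabilistically sophisticated, that is, whether she holds a probabilistic belief and respects first-order stochastic dominance. Epstein (2000) gave a necessary condition, and a characterization has remained open. We provide an axiom that is necessary and sufficient, and a test that runs in polynomial time for any fixed number of states. We then show that the usual kinds of revealed preference test cannot be had in general. Deciding probabilistic sophistication is $\Sigma_2^p$-complete, already with \textit{two observations}. Hence, unless the polynomial hierarchy collapses, there are no Afriat inequalities of polynomial size for the model, even with integer unknowns, and no axiom whose violations are always short and easy to check. If the investor is also required to be risk averse, the problem is complete for the existential theory of the reals.
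\end{abstract}

\section{Introduction}

An analyst observes an investor who buys state-contingent claims, and asks whether her purchases are guided by probabilities. If he is willing to assume that she is a risk-averse expected utility maximizer, he can apply the test of Echenique and Saito (2015). A rejection, however, does not answer his question. The investor may hold perfectly coherent beliefs and merely evaluate lotteries in some other way.

Machina and Schmeidler (1992) isolate the hypothesis that interests him. An investor is \emph{probabilistically sophisticated} if she has a belief over the states, cares only about the distribution of her payoff, and prefers distributions that are better in the sense of first-order stochastic dominance. Epstein (2000) shows that market data can refute this hypothesis. An investor who holds more of the dearer of two securities reveals that she finds its state more likely, so she should not reveal the opposite on another occasion.

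Is this all that the hypothesis implies? Suppose that there are three states. The investor buys $(1,0,0)$ at prices $(3,1,1)$, and $(0,2,2)$ at prices $(3,2,2)$. These choices satisfy Epstein's condition and the generalized axiom of revealed preference. Yet on the first occasion she passed over the cheaper bet $(0,1,1)$, so her belief $\pi$ must have $\pi_1>\pi_2+\pi_3$. On the second she passed over the cheaper bet $(2,0,0)$, which gives the reverse inequality. A complete test must therefore compare events, and not only states.

Would it be enough to collect all revealed comparisons of events and check them for consistency? Consider now two states. The investor buys $(6,0)$ at prices $(1,3)$, and $(1,2)$ at prices $(5,1)$. Each time, the mirror image of her other purchase was available for less money. If she thought the states equally likely, she would strictly prefer each purchase to the other. We learn that $\pi_1>\pi_2$ \emph{or} $\pi_2>\pi_1$, and Lemma~\ref{lem:known} below shows that we learn nothing more. The data reveal a disjunction, and the set of beliefs that explain them is not even connected.

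Our first result is an axiom that accounts for both examples and characterizes the model. Each cycle of forgone purchases reveals a disjunction of likelihood comparisons. The axiom requires that these disjunctions can be resolved without violating a cancellation condition. It leads to an algorithm that finds all rationalizing beliefs, and whose running time is exponential only in the number of states.

The axiom is more involved than the familiar ones, because a violation consists of a whole family of cycles. Could a more ingenious analyst find something simpler? Our main result says that he could not. One observation is always consistent with the model, but with two observations the problem is complete for $\Sigma_2^p$, the second level of the polynomial hierarchy. A linear or mixed-integer program that can be written down in polynomial time would place the problem in NP. An axiom whose violations are short and efficiently checkable would place it in coNP. Either would collapse the hierarchy. For our own axiom we also show, with no complexity assumption, that the smallest violation can contain exponentially many cycles.

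Finally, we ask whether risk aversion helps, as it does for expected utility. It does not. The problem becomes as hard as solving arbitrary systems of polynomial equations over the reals, and data with rational entries can force the investor's probabilities to be irrational.

The characterization of probabilistic sophistication in market data is posed as an open problem in the survey of Echenique (2020). The case of a \emph{known} belief is well understood. It is covered by the general theorem of Nishimura, Ok and Quah (2017), and Heufer (2014) treats second-order dominance. Dembo, Kariv, Polisson and Quah (2026) apply dominance tests to experimental portfolio choices under ambiguity. Our Lemmas~\ref{lem:known} and~\ref{lem:risk} are forms of the known-belief tests, and we prove them only for completeness. In doing so we use the reduction to a finite grid of Polisson, Quah and Renou (2020), the construction of Forges and Minelli (2009), and the distributional price of Dybvig (1988). What is new here concerns the search over beliefs.

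The closest work on unknown beliefs is a recent preprint (arXiv:2612.26473). It studies probabilistic sophistication and its complexity when the data are rankings of pairs of acts, and notes that its complexity result does not settle the question for market data. The cancellation condition in our axiom goes back to Kraft, Pratt and Seidenberg (1959) and Scott (1964). That disjunctions in revealed preference make testing hard is a theme of de Clippel and Rozen (2021). NP-hardness is also known for weak separability (Echenique, 2014; Cherchye, Demuynck, De Rock and Hjertstrand, 2015). There, integer programming provides a compact test, which our result rules out for the present model.

Section~\ref{sec:def} sets up the model. Section~\ref{sec:results} presents the axiom, the algorithm and the lower bounds. Section~\ref{sec:risk} adds risk aversion, and Section~\ref{sec:end} concludes. The proofs are collected in the Appendix.

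\section{Definitions}\label{sec:def}

Let $S$ be a set of $n$ states. A \emph{portfolio} is a vector $x\in\R^S_+$, and its entries are its \emph{payoffs}. A \emph{data set} is a finite collection of observations $(p^k,x^k)$, where $p^k\in\R^S_{++}$ is a price vector and $x^k$ is the portfolio bought from the budget
$$
B^k=\{y\in\R^S_+ : p^k\cdot y\le p^k\cdot x^k\}.
$$
For an event $A\subseteq S$ we write $\one_A$ for its indicator and $p(A)=\sum_{s\in A}p_s$. We abbreviate $\{s:x_s\ge t\}$ to $\{x\ge t\}$.

A \emph{belief} is a strictly positive probability vector $\pi$ on $S$. Given a belief, let $G_x(t)=\pi(\{x\ge t\})$. We write $y\succeq_\pi x$ if $G_y(t)\ge G_x(t)$ for all $t$, and $y\succ_\pi x$ if in addition $G_y\ne G_x$.

\begin{defn}\label{def:ps}
A data set is \textbf{probabilistically sophisticated} (PS) if there exist
\begin{itemize}
\item[--] a belief $\pi$, and
\item[--] a continuous function $U:\R^S_+\to\R$ with $U(y)\ge U(x)$ whenever $y\succeq_\pi x$, and $U(y)>U(x)$ whenever $y\succ_\pi x$,
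\end{itemize}
such that $x^k$ maximizes $U$ on $B^k$ for every $k$. We then say that $\pi$ \textbf{rationalizes} the data.
\end{defn}

\noindent
Such a $U$ depends only on the distribution of the payoff. Continuity has no empirical content here, since our necessity arguments never use it.

In computational statements, prices and payoffs are rational numbers written in binary. The class $\Sigma_2^p$ consists of the problems of the form ``is there an $a$ such that $\varphi(a,b)$ holds for all $b$?'', where $a$ and $b$ are strings of polynomial length and $\varphi$ is checkable in polynomial time. It contains NP and coNP, and if it equals either of them then the polynomial hierarchy collapses.

\section{Theoretical Results}\label{sec:results}

We first state the axiom. We then turn it into an algorithm, and finally show how little room there is for simplifying it.

\subsection{Characterization}

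A \emph{rearrangement} of a portfolio $x$ is a portfolio each of whose payoffs is a payoff of $x$. It need not use them equally often. The investor's ranking of $x$ and a rearrangement $y$ tells us about her belief, because $y\succeq_\pi x$ holds exactly when $\pi(\{y\ge t\})\ge\pi(\{x\ge t\})$ for every payoff $t$ of $x$.

A \emph{cycle} consists of distinct observations $k_1,\dots,k_m$, with $m\ge1$ and $k_{m+1}=k_1$, together with portfolios $y^1,\dots,y^m$ such that $y^i\in B^{k_i}$ is a rearrangement of $x^{k_{i+1}}$. Its \emph{event pairs} are
$$
(A,E)=\bigl(\{x^{k_{i+1}}\ge t\},\ \{y^i\ge t\}\bigr),\qquad i\le m,\quad t\text{ a payoff of }x^{k_{i+1}}.
$$
How can a sophisticated investor account for a cycle? She can point to one place where a rearrangement fails to dominate. Otherwise she has to maintain that she was indifferent all the way round. Accordingly, a \emph{reading} of the cycle is one of the following:
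\begin{itemize}
\item[--] a single event pair, taken as the \emph{strict} comparison ``$A$ is more likely than $E$'';
\item[--] all event pairs, each taken as the \emph{weak} comparison ``$A$ is at least as likely as $E$''. This reading is available only if $p^{k_i}\cdot y^i=p^{k_i}\cdot x^{k_i}$ for every $i$.
\end{itemize}

A set of comparisons is \emph{contradictory} if it contains a finite sequence $(A_j,E_j)$, with repetitions allowed, such that
$$
\sum_j\one_{A_j}\le\sum_j\one_{E_j}\quad\text{in every state,}
$$
and either this inequality is strict in some state or some comparison in the sequence is strict.

\begin{ax}\textbf{Strong Axiom of Revealed Probabilistic Sophistication (SARPS)}
There is no family of cycles such that every choice of one reading for each cycle yields a contradictory set of comparisons.
\end{ax}

\noindent
The axiom mentions neither utilities nor probabilities. The first example of the introduction violates it through two cycles of length one, and so does any violation of Epstein's condition. The second example contains a cycle of length two with two non-contradictory readings.

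\begin{thm}\label{thm:axiom}
A data set is PS if and only if it satisfies SARPS.
\end{thm}

\subsection{Recovering Beliefs}

Whether a reading is true depends only on how the belief ranks events. Call the set of beliefs that share a given weak ranking of all events a \emph{cell}. The rationalizing beliefs form a union of cells, and the analyst can examine the cells one at a time.

\begin{thm}\label{thm:alg}
The cells of rationalizing beliefs can be listed in time $2^{O(n^2)}$ times a polynomial in the size of the data set. In particular, PS can be tested within this time.
\end{thm}

\subsection{The Complexity of the Test}

A single observation $(p,x)$ is always PS, since it is rationalized by a risk-neutral investor whose belief is proportional to $p$. A second observation already brings the full difficulty of the problem.

\begin{thm}\label{thm:hard}
\begin{enumerate}
\item[(i)] Deciding whether a data set is PS is $\Sigma_2^p$-complete. This remains true for data sets with two observations.
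\item[(ii)] For every $d\ge1$ there is a data set with two observations and $O(d)$ states that violates SARPS, and in which every violating family has at least $2^d$ cycles.
\end{enumerate}
\end{thm}

\noindent
How can two observations hold so much? A portfolio with many payoff levels is a stack of bets, and we arrange for different layers of the stack to impose different constraints on the belief. The second observation carries linear constraints, disjunctions and one knapsack constraint, each on its own states. The first observation links the states that are meant to represent the same variable. The two quantifiers then have a natural meaning: there must \emph{exist} a way to resolve the disjunctions under which \emph{every} rearrangement is unattractive.

\section{Risk Aversion}\label{sec:risk}

Say that $y$ is a \emph{contraction} of $x$ under $\pi$ if $\sum_s\pi_s\phi(y_s)\ge\sum_s\pi_s\phi(x_s)$ for every concave $\phi:\R\to\R$.

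\begin{defn}
A data set is \textbf{risk-averse PS} if Definition~\ref{def:ps} can be met with a function $U$ such that $U(y)\ge U(x)$ whenever $y$ is a contraction of $x$ under $\pi$.
\end{defn}

\noindent
This model lies between PS and risk-averse subjective expected utility. The latter is tested by a system that is linear in logarithms (Echenique and Saito, 2015), so one might hope for a simple test here as well. Risk aversion does remove the knapsack problem, and a given belief becomes easy to check (Lemma~\ref{lem:risk}). But the check now depends on ratios of probabilities, and not only on the ranking of events.

Recall that $\exists\R$ is the class of problems that reduce in polynomial time to deciding whether a system of polynomial equations with integer coefficients has a real solution. It contains NP.

\begin{thm}\label{thm:risk}
Deciding whether a data set is risk-averse PS is $\exists\R$-complete. Moreover, there is a data set with rational entries that is risk-averse PS, but only under beliefs that have an irrational entry.
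\end{thm}

\section{Conclusion}\label{sec:end}

We have characterized the finite sets of portfolio choices that are consistent with probabilistic sophistication. With a fixed number of states, as in most experiments, the test runs in polynomial time and recovers every belief that explains the data. When the number of states is part of the input, the test is $\Sigma_2^p$-complete even for two observations, and under risk aversion it is $\exists\R$-complete. Separating the hypothesis of probabilistic beliefs from that of risk-averse expected utility is therefore possible in market data, but it has a substantial computational price.

Our construction for the risk-averse model uses many observations. We do not know whether that problem remains hard when their number is fixed.

\clearpage
\appendix
\section{Proofs}

\subsection{Proof of Theorem \ref{thm:axiom}}

Call a square matrix $(a_{kl})$ \emph{cyclically consistent} if, for every sequence $k_1,\dots,k_m,k_{m+1}=k_1$ with $m\ge1$, the entries $a_{k_ik_{i+1}}$ are all zero whenever they are all nonpositive. We use Afriat's theorem in the following form (Afriat, 1967; Fostel, Scarf and Todd, 2004): for a cyclically consistent matrix with zero diagonal, there are numbers $u_k$ and $\lambda_k>0$ with $u_l\le u_k+\lambda_ka_{kl}$ for all $k,l$.

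\begin{lem}\label{lem:afriat}
For each $k$ let $g^k:\R^S_+\to\R$ be nonpositive on $B^k$. If the matrix $(g^k(x^l))$ is cyclically consistent, then there are $u_k$ and $\lambda_k>0$ such that each $x^l$ maximizes $U=\min_k(u_k+\lambda_kg^k)$ on $B^l$.
\end{lem}

\begin{proof}
The diagonal is nonpositive, hence zero. With Afriat's numbers we have $U(x^l)\ge u_l$, while $U(y)\le u_l+\lambda_lg^l(y)\le u_l$ for $y\in B^l$.
\end{proof}

Fix a belief $\pi$. Write $k\,R_\pi\,l$ if $B^k$ contains a rearrangement $y$ of $x^l$ with $y\succeq_\pi x^l$. Write $k\,P_\pi\,l$ if some such $y$ also satisfies $p^k\cdot y<p^k\cdot x^k$ or $y\succ_\pi x^l$. In each case we call $y$ a \emph{witness}. By the definition of a reading,
\begin{equation}\label{eq:reading}
\begin{gathered}
\text{a cycle has no reading that is true under $\pi$ if and only if}\\
\text{every $y^i$ witnesses $k_i\,R_\pi\,k_{i+1}$ and some $y^i$ witnesses $k_i\,P_\pi\,k_{i+1}$.}
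\end{gathered}
\end{equation}

\begin{lem}\label{lem:known}
For a belief $\pi$, the following are equivalent: (a) $\pi$ rationalizes the data; (b) no closed walk in $R_\pi$ has a step in $P_\pi$; (c) every cycle has a reading that is true under $\pi$.
\end{lem}

\begin{proof}
A closed walk with a step in $P_\pi$ can be shortened to one that keeps this step and visits distinct observations. So (b) and (c) are equivalent by \eqref{eq:reading}.

Assume (a). If $y$ witnesses $k\,R_\pi\,l$, then $U(x^k)\ge U(y)\ge U(x^l)$. The second inequality is strict if $y\succ_\pi x^l$. The first is strict if $y$ does not exhaust the budget, because a small constant can then be added to $y$. This gives (b).

Assume (b). For $\varepsilon>0$ define
$$
\delta(x,y)=\int_0^\infty\bigl(G_x(t)-G_y(t)\bigr)_+\,dt,\qquad
g^k(x)=\min_{y\in B^k}\bigl[\delta(x,y)-\varepsilon\,\delta(y,x)\bigr].
$$
The bracket is the integral of a strictly increasing Lipschitz function of $G_x(t)-G_y(t)$. Since $\int|G_x-G_{x'}|\le\sum_s\pi_s|x_s-x'_s|$, it is jointly continuous. As a function of $x$ it increases weakly with $\succeq_\pi$ and strictly with $\succ_\pi$. The budget is compact, so $g^k$ is continuous and has the same monotonicity. Taking $y=x$ shows that $g^k\le0$ on $B^k$.

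\medskip\noindent
\textbf{Claim.} For small $\varepsilon$, $g^k(x^l)\le0$ implies $k\,R_\pi\,l$, and $g^k(x^l)<0$ implies $k\,P_\pi\,l$.

\smallskip\noindent
The hyperplanes $y_s=y_{s'}$ and $y_s=x^l_{s'}$ cut $B^k$ into finitely many polytopes. On each of them the order of the $2n$ payoffs is fixed, so $\delta(x^l,y)$ and $\delta(y,x^l)$ are affine in $y$. The minimum defining $g^k(x^l)$ is thus attained in a finite set of vertices that does not depend on $\varepsilon$. Choose $\varepsilon$ so small that, for all $k,l$, the bracket is positive at every vertex with $\delta(x^l,y)>0$.

If $g^k(x^l)\le0$, a minimizing vertex $y$ has $\delta(x^l,y)=0$, that is, $y\succeq_\pi x^l$. If $g^k(x^l)<0$, then $y\succ_\pi x^l$. Since $\pi$ is strictly positive, $\min_sy_s\ge\min_sx^l_s$. We may therefore round each entry of $y$ down to a payoff of $x^l$. The result $y'$ lies in $B^k$ and has $\{y'\ge t\}=\{y\ge t\}$ for every payoff $t$ of $x^l$, so it witnesses $k\,R_\pi\,l$. If $y\succ_\pi x^l$, it witnesses $k\,P_\pi\,l$, because either $y'=y$ or $y'$ is cheaper than $y$. This proves the claim.

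\medskip
By the claim and (b), the matrix $(g^k(x^l))$ is cyclically consistent. The function $U$ of Lemma~\ref{lem:afriat} inherits continuity and monotonicity from the $g^k$, which gives (a).
\end{proof}

\begin{proof}[Proof of the theorem]
($\Rightarrow$) Let $\pi$ rationalize the data. By Lemma~\ref{lem:known}, each cycle in any family has a reading that is true under $\pi$. These readings are not contradictory, as one sees by taking expectations under $\pi$ in $\sum_j\one_{A_j}\le\sum_j\one_{E_j}$.

($\Leftarrow$) Apply SARPS to the finite family of all cycles, and take readings that are not contradictory. Consider the system consisting of $(\one_A-\one_E)\cdot\pi>0$ for their strict comparisons, $(\one_A-\one_E)\cdot\pi\ge0$ for their weak comparisons, and $\pi_s>0$ for all $s$. If it had no solution, Motzkin's transposition theorem would give a nonnegative combination of the rows that equals zero and puts positive weight on a strict row. The rows are integral, so the weights can be taken to be integers. Repeating each comparison according to its weight shows that the readings are contradictory. Hence there is a solution, which we normalize to a belief. It rationalizes the data by Lemma~\ref{lem:known}.
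\end{proof}

\subsection{Proof of Theorem \ref{thm:alg}}

\begin{proof}
A cell is determined by the signs of the at most $3^n$ linear forms $(\one_A-\one_E)\cdot\pi$. Any $N$ linear forms on $\R^n$ have at most $(2N+1)^n$ sign patterns. We can therefore list the cells, each with a belief in it, in time $2^{O(n^2)}$: add the forms one at a time, and discard infeasible patterns by linear programming. The relations $R_\pi$ and $P_\pi$ are constant on a cell. We compute them by inspecting at most $n^n$ rearrangements for each pair of observations, and then check condition (b) of Lemma~\ref{lem:known} by taking a transitive closure.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hard}}

\paragraph{Membership.}
Describe a nonempty cell by its homogeneous sign conditions, including $\pi_s>0$, and replace ``$>0$'' by ``$\ge1$''. The resulting polyhedron is nonempty and has a vertex. Its coefficients lie in $\{-1,0,1\}$, so the vertex has polynomial bit size by Cramer's rule. Thus every cell contains a belief of polynomial size.

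By Lemma~\ref{lem:known}, the data are PS if and only if there exist such a belief and a weak ranking of the observations with the following property. For all $k,l$ and all rearrangements $y$ of $x^l$, observation $k$ is ranked weakly above $l$ if $y$ witnesses $k\,R_\pi\,l$, and strictly above if $y$ witnesses $k\,P_\pi\,l$. This is a $\Sigma_2^p$ statement.

\paragraph{Blocks.}
For hardness we use an intermediate problem. A \emph{block} has one or two \emph{rows} and a finite set of \emph{items}. Each item $i$ has a nonzero integer \emph{cost} $c_i$, with sign $\sigma_i$, and a nonempty set of rows $I_i$. We require that every row be the only row of some item. Given real \emph{values} $\zeta_i$ for the items, a set $J$ of items has cost and \emph{gains}
$$
c(J)=\sum_{i\in J}c_i,\qquad \gamma_r(J)=\sum_{i\in J:\ r\in I_i}\sigma_i\zeta_i\quad\text{for each row }r.
$$
The set $J$ is \emph{profitable} if $c(J)\le0$ and $\gamma_r(J)\ge0$ for all $r$, and at least one of these inequalities is strict. The block is \emph{safe} if it has no profitable set.

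A \emph{system} is a list of blocks with disjoint sets of items, in which each item is labelled by a variable. A \emph{solution} assigns positive numbers to the variables so that all blocks are safe when each item takes the value of its variable. We write $(v,c)$ for an item with variable $v$ and cost $c$.

\begin{lem}\label{lem:system}
Deciding whether a system has a solution is $\Sigma_2^p$-hard.
\end{lem}

\begin{proof}
For positive $u,v,w$, inspection of the sets of nonpositive cost shows the following.
\begin{itemize}
\item[--] The one-row block $(u,2),(v,-1),(w,-1)$ is safe if and only if $u\le v+w$.
\item[--] The one-row block $(u,-2),(v,1),(w,1)$ is safe if and only if $u\ge v+w$.
\item[--] The block with $(u,3)$ in both rows, $(v,-2)$ in the first and $(w,-2)$ in the second is safe if and only if $\max\{v,w\}>u$.
\end{itemize}
So a system can express the constraints $u=v+w$ and $\max\{v,w\}>u$.

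We reduce from generalized subset sum, which is $\Sigma_2^p$-complete (Berman, Karpinski, Larmore, Plandowski and Rytter, 2002). Given integer vectors $\alpha,\beta$ and an integer $\tau$, it asks whether there is a 0--1 vector $a$ such that $\alpha\cdot a+\beta\cdot b\ne\tau$ for all 0--1 vectors $b$. After complementing variables, dropping zero coefficients and discarding trivial instances, we may assume that all the integers are positive and that $\alpha$ has $d\ge1$ entries. Put
$$
M=2+\sum_i\alpha_i+\sum_j\beta_j,\qquad T=dM+\tau.
$$
Using binary expansions, take a set of positive integers of polynomial size that contains $1,M,T$ and all $\alpha_i,\beta_j$, and in which every member $c>1$ is a sum $c'+c''$ of two members. Introduce a variable $t_c$ for each member, with the constraints $t_c=t_{c'}+t_{c''}$. They say that $t_c=c\,t_1$. For $i\le d$ introduce variables $v_i,w_i,w_i'$ with
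$$
\max\{v_i,w_i\}>t_M,\qquad w_i'=w_i+t_{\alpha_i}.
$$
Add a \emph{final block} with one row and the items
$$
(v_i,M)\ \text{ and }\ (w_i',M+\alpha_i)\ \text{ for all }i,\qquad (t_{\beta_j},\beta_j)\ \text{ for all }j,\qquad (t_T,-T).
$$
We say that $a$ \emph{selects} the item $(v_i,M)$ if $a_i=0$ and the item $(w_i',M+\alpha_i)$ if $a_i=1$, and that it \emph{rejects} the other one. Let $J_{a,b}$ consist of the $d$ selected items, the items $(t_{\beta_j},\beta_j)$ with $b_j=1$, and $(t_T,-T)$. Its cost is $\alpha\cdot a+\beta\cdot b-\tau$.

Suppose that the system has a solution, scaled so that $t_1=1$. Let $a_i=0$ if $v_i>M$, and $a_i=1$ otherwise. The value of each selected item then exceeds its cost, so the gain of $J_{a,b}$ exceeds its cost. As the final block is safe, this cost is never zero. Hence $\alpha\cdot a+\beta\cdot b\ne\tau$ for all $b$.

Conversely, for any $a$ define an assignment $z^a$ as follows. Let $\eta=1/(4d)$, $t_c=c$ and $w_i'=w_i+\alpha_i$, where $(v_i,w_i)=(M+\eta,\eta)$ if $a_i=0$ and $(v_i,w_i)=(\eta,M+\eta)$ if $a_i=1$. All blocks other than the final one are safe. In the final block, $\sigma_i\zeta_i-c_i$ equals $\eta$ for a selected item, $\eta-M$ for a rejected item, and zero for the rest.

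Let $J$ be profitable. Its gain is at least its cost, so it contains no rejected item. Then $0\ge c(J)\ge-d\eta>-1$, so $c(J)=0$. As $J$ is nonempty, it contains $(t_T,-T)$, and its other items cost $T$ in total. By the choice of $M$ this requires all $d$ selected items. We have shown that
\begin{equation}\label{eq:profit}
\text{under $z^a$, every profitable set is some $J_{a,b}$ with $\alpha\cdot a+\beta\cdot b=\tau$.}
\end{equation}
If there is no such $b$, then $z^a$ is a solution.
\end{proof}

\paragraph{From a system to two observations.}
Take a system with items $1,\dots,N$, and call its blocks \emph{list 2}. We form \emph{list 1} on the same items. For each variable that occurs, list 1 has a one-row block containing the items labelled by that variable. An item costs $-1$ there if its cost in list 2 is positive, and $+1$ otherwise. Every item now lies in exactly one block of each list. Write $c_i^k,\sigma_i^k,I_i^k$ for its cost, sign and rows in list $k$.

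\medskip\noindent
\textbf{Claim 1.} The system has a solution if and only if some $\zeta\in\R^N$ makes all blocks of both lists safe. The item values given by any positive assignment make list 1 safe.

\smallskip\noindent
Under a positive assignment, the gain of a set within a block of list 1 is a positive multiple of its cost, so the set is not profitable. This proves the second statement and one direction of the first. Now let $\zeta$ make both lists safe, and fix a variable. Consider its items $i$ with $\sigma_i^2=+1$ and $j$ with $\sigma_j^2=-1$. In list 1, the set $\{i\}$ has cost $-1$ and gain $-\zeta_i$, and $\{i,j\}$ has cost $0$ and gain $\zeta_j-\zeta_i$. Hence $\zeta_i>0$ and $\zeta_j\le\zeta_i$. We can therefore give the variable a positive value that is at most every such $\zeta_i$ and at least every such $\zeta_j$. Replacing the item values by these values does not raise any gain in list 2, so that list remains safe.

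\medskip
Number the rows of list $k$ as $1,\dots,L_k$, with the rows of a block consecutive. Then $I_i^k=\{\ell_i^k+1,\dots,h_i^k\}$ for some $0\le\ell_i^k<h_i^k\le L_k$. Create two states $i^+$ and $i^-$ for each item. In observation $k$, call $i^-$ \emph{high} and $i^+$ \emph{low} if $\sigma_i^k=+1$, and the reverse otherwise. Let $W_1=0$, $W_2=L_1+1$ and $\varepsilon=1/\bigl(2\max_kL_k\sum_i|c_i^k|\bigr)$. Observation $k$ is given by
$$
\begin{array}{l|cc}
 & \text{payoff} & \text{price}\\ \hline
\text{high state of item } i & W_k+h_i^k & 3^i\\[2pt]
\text{low state of item } i & W_k+\ell_i^k & 3^i+\varepsilon c_i^k/|I_i^k|
\end{array}
$$
The prices are positive, and the data can be computed in polynomial time. The payoffs of $x^k$ are $W_k,\dots,W_k+L_k$. Every rearrangement of $x^2$ exceeds $x^1$ in every state, so $1\,R_\pi\,2$ never holds. By Lemma~\ref{lem:known}, a belief $\pi$ rationalizes the data if and only if $k\,P_\pi\,k$ fails for $k=1,2$.

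For a set $J$ of items, let $x^{k,J}$ be obtained from $x^k$ by exchanging the payoffs of $i^+$ and $i^-$ for all $i\in J$. Then, for $1\le r\le L_k$,
\begin{equation}\label{eq:swap}
\begin{aligned}
p^k\cdot x^{k,J}-p^k\cdot x^k&=\varepsilon\sum_{i\in J}c_i^k,\\
G_{x^{k,J}}(W_k+r)-G_{x^k}(W_k+r)&=\sum_{i\in J:\ r\in I_i^k}\sigma_i^k\,(\pi_{i^+}-\pi_{i^-}).
\end{aligned}
\end{equation}

\medskip\noindent
\textbf{Claim 2.} If $\pi$ rationalizes the data, then the values $\zeta_i=\pi_{i^+}-\pi_{i^-}$ make both lists safe.

\smallskip\noindent
If $J$ were profitable in a block of list $k$, then $x^{k,J}$ would witness $k\,P_\pi\,k$ by \eqref{eq:swap}.

\medskip\noindent
\textbf{Claim 3.} For every $\zeta\in\R^N$ there is a belief $\pi$ such that every witness of $k\,P_\pi\,k$ has the form $x^{k,J}$, where the part of $J$ in some block of list $k$ is profitable under $\zeta$.

\smallskip\noindent
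Let $\omega_{i^+}=\omega_{i^-}=3^i$. Choose $\varepsilon'>0$ with $\varepsilon'\sum_i|\zeta_i|<1$. Let $\pi$ be proportional to the weights $3^i+\varepsilon'\zeta_i$ on $i^+$ and $3^i$ on $i^-$. Suppose that $y$ witnesses $k\,P_\pi\,k$. For $1\le r\le L_k$ put
$$
A_r=\{x^k\ge W_k+r\},\qquad E_r=\{y\ge W_k+r\},\qquad D_r=\omega(E_r)-\omega(A_r).
$$
From $\pi(E_r)\ge\pi(A_r)$ and the choice of $\varepsilon'$ we get $D_r>-1$. As $D_r$ is an integer, $D_r\ge0$. By the choice of $\varepsilon$,
$$
0\ge p^k\cdot y-p^k\cdot x^k=\sum_r\bigl(p^k(E_r)-p^k(A_r)\bigr)\ge\sum_rD_r-\tfrac12 .
$$
Hence $D_r=0$ for every $r$. The number of states that an event contains from $\{i^+,i^-\}$ is the coefficient of $3^i$ in the ternary expansion of its $\omega$-weight. So $E_r$ and $A_r$ contain equally many states of each pair. That is, $E_r$ contains both states of item $i$ for $r\le\ell_i^k$, neither for $r>h_i^k$, and exactly one for $r\in I_i^k$. The $E_r$ are nested, so it is the same one for all $r\in I_i^k$. Thus $y=x^{k,J}$ for some $J$.

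The differences $\pi_{i^+}-\pi_{i^-}$ are a common positive multiple of the $\zeta_i$. By \eqref{eq:swap}, the part of $J$ in each block has nonnegative gains. Suppose that no part is profitable. Then each part has nonnegative cost, and a part of zero cost has zero gains. The total cost is at most zero, so all costs and gains vanish. Then $y$ has the same price and the same distribution as $x^k$, and does not witness $k\,P_\pi\,k$. This contradiction proves the claim.

\begin{proof}[Proof of the theorem]
(i) By Claims 1 to 3, the two observations are PS if and only if the system has a solution. Hardness follows from Lemma~\ref{lem:system}, and membership was shown above.

(ii) Apply the construction to $\alpha_i=\beta_i=2^{i-1}$ for $i\le d$, and $\tau=2^d-1$. The powers of two up to $T$ and the partial sums of the binary expansions of $M$ and $T$ suffice as constants, so there are $O(d)$ states. For each $a$ exactly one $b$ has $\alpha\cdot a+\beta\cdot b=\tau$; write $J_a$ for the corresponding $J_{a,b}$. The data are not PS, so they violate SARPS.

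Let $\pi^a$ be the belief that Claim 3 provides for the item values of $z^a$. Suppose that a cycle has no true reading under $\pi^a$. By \eqref{eq:reading} and the failure of $1\,R_{\pi^a}\,2$, it has length one, and its portfolio witnesses $k\,P_{\pi^a}\,k$. By Claims 1 and 3 and by \eqref{eq:profit}, we have $k=2$, and the portfolio is $x^{2,J}$ for a set $J$ whose part in the final block is $J_a$. The portfolio determines $J$, and $J_a$ determines $a$. So each cycle lacks a true reading for at most one $a$.

For a family of fewer than $2^d$ cycles, there is therefore an $a$ such that every cycle in the family has a reading that is true under $\pi^a$. These readings are not contradictory, so the family is not a violation.
\end{proof}

\subsection{Proof of Theorem \ref{thm:risk}}

Fix a belief $\pi$. For prices $p$ let $\rho_s=p_s/\pi_s$, and define
$$
C_p(\mu)=\min\{p\cdot z: z\in[0,1]^S,\ \pi\cdot z=\mu\},\qquad
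e_p(x)=\int_0^\infty C_p\bigl(G_x(t)\bigr)\,dt .
$$
The minimum is attained by filling the states in increasing order of $\rho_s$. So $C_p$ is piecewise linear and strictly increasing on $[0,1]$, with $C_p(0)=0$ and $C_p(1)=p(S)$. It follows that $e_p$ is continuous, and that it increases weakly with $\succeq_\pi$ and strictly with $\succ_\pi$. Adding a constant $W\ge0$ to $x$ adds $Wp(S)$ to $e_p(x)$. Taking $z=\one_{\{x\ge t\}}$ shows that
\begin{equation}\label{eq:price}
e_p(x)\le p\cdot x,\quad\text{with equality if and only if $x_s>x_{s'}$ implies $\rho_s\le\rho_{s'}$.}
\end{equation}

\begin{lem}\label{lem:risk}
The data are risk-averse PS with belief $\pi$ if and only if the matrix $a_{kl}=e_{p^k}(x^l)-p^k\cdot x^k$ is cyclically consistent.
\end{lem}

\begin{proof}
Given $p$, divide $[0,1]$ into consecutive intervals of lengths $\pi_s$, in increasing order of $\rho_s$. Let $\rho(u)=\rho_s$ on the interval of $s$, so that $C_p(\mu)=\int_0^\mu\rho$. Let $Q_x$ be the nonincreasing function on $[0,1]$ with the same distribution as $x$. By Fubini's theorem, $e_p(x)=\int_0^1\rho(u)Q_x(u)\,du$.

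($\Rightarrow$) Take $p=p^k$, and let $y_s$ be the average of $Q_{x^l}$ over the interval of $s$. Then $p^k\cdot y=e_{p^k}(x^l)$, and $y$ is a contraction of $x^l$ by Jensen's inequality. So $a_{kl}\le0$ implies $U(x^k)\ge U(y)\ge U(x^l)$. If $a_{kl}<0$, the first inequality is strict, since $y$ does not exhaust the budget. Cyclical consistency follows.

($\Leftarrow$) As $\rho$ is a positive nondecreasing step function, $e_p(x)$ is a nonnegative combination of the quantities
$$
\int_\mu^1Q_x(u)\,du=\max_t\Bigl\{(1-\mu)t-\sum_s\pi_s(t-x_s)_+\Bigr\},\qquad 0\le\mu<1 .
$$
None of them falls when $x$ is replaced by a contraction. Apply Lemma~\ref{lem:afriat} to $g^k=e_{p^k}-p^k\cdot x^k$, which is nonpositive on $B^k$ by \eqref{eq:price}. The resulting $U$ inherits all the required properties from the $g^k$.
\end{proof}

\begin{proof}[Proof of the theorem]
Given a real vector $\pi$, the condition of Lemma~\ref{lem:risk} can be checked with polynomially many arithmetic operations and comparisons. A problem with such a verification algorithm belongs to $\exists\R$ (Erickson, van der Hoog and Miltzow, 2020).

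For hardness we use the following $\exists\R$-complete problem (Abrahamsen, Adamaszek and Miltzow, 2022): given equations of the forms $u=1$, $u+v=w$ and $uv=1$, decide whether they have a solution with all variables in $[\frac12,2]$.

Create two states $[u]$ and $[u]'$ for each variable $u$, and likewise for each constant in $\{\frac14,\frac12,1,2,4\}$. Create one further state $o$ for each product equation. Consider the following conditions on a belief:
\begin{itemize}
\item[--] $\pi_{[u]}=\pi_{[u]'}$ for all variables and constants, and $\pi_{[2c]}=\pi_{[c]}+\pi_{[c]'}$ for the constants $c\le2$;
\item[--] $\pi_{[1/2]}\le\pi_{[u]}\le\pi_{[2]}$ for all variables;
\item[--] $\pi_{[u]}=\pi_{[1]}$ for each equation $u=1$, and $\pi_{[u]}+\pi_{[v]'}=\pi_{[w]}$ for each equation $u+v=w$;
\item[--] $\pi_{[u]}+\pi_{[1/4]}+\pi_o=\pi_{[4]}+\pi_{[v]'}$ and $\pi_{[u]}\pi_{[v]'}=\pi_{[1/4]}\pi_{[4]}$ for each equation $uv=1$.
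\end{itemize}
Through $u=\pi_{[u]}/\pi_{[1]}$, the beliefs that satisfy these conditions correspond to the solutions of the equations. Under such a belief, every probability lies between $\frac14\pi_{[1]}$ and $\frac{21}4\pi_{[1]}$. So, with $\Lambda=21$, we lose nothing by adding the \emph{range condition} that $\pi_{s'}\le\Lambda\pi_s$ for all $s,s'$.

We impose the conditions by groups of one or two observations, each with payoffs in $[0,\Lambda+1]$. We then add $j(\Lambda+2)$ to all payoffs in the $j$th group. This leaves the entries $a_{kl}$ within a group unchanged. It makes $a_{kl}>0$ whenever $l$ belongs to a later group than $k$, because $e_p(x)\ge p(S)\min_sx_s$. The whole matrix is therefore cyclically consistent if and only if the matrix of each group is.

\medskip\noindent
\textbf{Step 1: the range condition.} For each state $s$, use one observation with portfolio $\one_{\{s\}}$, price $1$ on $s$ and price $\Lambda$ elsewhere. By \eqref{eq:price}, its diagonal entry is zero if and only if $\pi_{s'}\le\Lambda\pi_s$ for all $s'$, and it is negative otherwise. From now on we may assume the range condition. Under it, $p_{s'}\ge\Lambda p_s$ implies $\rho_{s'}\ge\rho_s$.

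\medskip\noindent
\textbf{Step 2: lower bounds on $e_p$.} Let $H=2n\Lambda(n+\Lambda+1)$, and let $p$ be a price vector with at least one entry equal to $H$. Let $f=\one_A+\Lambda\one_{A'}$, where $A'\subseteq A$ and $\emptyset\ne A\ne S$, and let $0<\gamma\le n+\Lambda+1$. We impose $e_p(f)\ge\gamma$ by two observations.

Observation $k$ has prices $p$ and the constant payoff $\kappa=\gamma/p(S)\le1/(2n\Lambda)$. Observation $l$ has portfolio $f$ and prices $q$ equal to $1$ on $A'$, to $\Lambda$ on $A\setminus A'$, and to $\bar q$ outside $A$, where $\bar q$ is determined by $q\cdot f=\kappa\,q(S)$. Since $q\cdot f\ge\Lambda$, we have $q(S)\ge2n\Lambda^2$, and hence $\bar q\ge\Lambda^2$. By \eqref{eq:price}, $a_{kk}=a_{ll}=0$. Moreover,
$$
a_{lk}=\kappa\,q(S)-q\cdot f=0,\qquad a_{kl}=e_p(f)-\gamma .
$$
So the group is cyclically consistent if and only if $e_p(f)\ge\gamma$.

\medskip\noindent
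\textbf{Step 3: the linear conditions.} Each of them consists of one or two comparisons $\pi(A)\ge\pi(E)$ between nonempty proper events. Apply Step 2 with $f=\one_A$, $\gamma=|E|$, and prices $1$ on $E$ and $H$ elsewhere. The states of $E$ have the lowest ratios $\rho_s$, so $C_p(\pi(E))=|E|$. As $e_p(f)=C_p(\pi(A))$ and $C_p$ is strictly increasing, the group imposes exactly $\pi(A)\ge\pi(E)$. From now on we may assume the linear conditions as well.

\medskip\noindent
\textbf{Step 4: the products.} Suppose that distinct states $s,\bar s,t,\bar t,o$ satisfy
$$
\pi_s\le\pi_{\bar s},\qquad\pi_t\le\pi_{\bar t},\qquad\pi_s+\pi_t+\pi_o=\pi_{\bar s}+\pi_{\bar t}.
$$
Apply Step 2 with $A'=\{s\}$, $A=\{s,o\}$, $\gamma=\Lambda+1$, and prices $1$ on $\bar s$, $\Lambda$ on $\bar t$ and $H\ge\Lambda^2$ elsewhere. In $C_p$, the state $\bar s$ is filled first and $\bar t$ second. Since $\pi(A)=\pi_{\bar s}+(\pi_{\bar t}-\pi_t)$,
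$$
e_p(f)=C_p(\pi(A))+\Lambda C_p(\pi_s)=1+\Lambda\Bigl(1-\frac{\pi_t}{\pi_{\bar t}}\Bigr)+\Lambda\frac{\pi_s}{\pi_{\bar s}} .
$$
The group thus imposes $\pi_s\pi_{\bar t}\ge\pi_t\pi_{\bar s}$. For an equation $uv=1$, use it with $(s,\bar s,t,\bar t)$ equal to $([u],[4],[\frac14],[v]')$ and to $([\frac14],[v]',[u],[4])$. In both cases the hypotheses follow from the linear conditions. Together the two groups impose $\pi_{[u]}\pi_{[v]'}=\pi_{[1/4]}\pi_{[4]}$.

\medskip
The data set has rational entries and is built in polynomial time. By Lemma~\ref{lem:risk}, it is risk-averse PS with belief $\pi$ exactly when $\pi$ satisfies all the listed conditions. This proves hardness. For the last statement, start from the equations $uv=1$, $w=1$ and $v+w=u$. Their only solution in $[\frac12,2]$ has $u=(1+\sqrt5)/2$, so the ratio $\pi_{[u]}/\pi_{[1]}$ must be irrational.
\end{proof}

\end{document}
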